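\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\inner}[2]{\langle{#1},{#2}\rangle}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\AAA}{{\mathcal A}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\one}{{\mathbf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{Geometrically Uniform Duals Beyond Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If unitary operators $U_i$ form a group, up to phase factors, then the canonical dual and the canonical tight frame of any frame $\{U_i\phi\}$ are again generated by the $U_i$ from one vector. We drop the group assumption and give a necessary and sufficient condition for this conclusion, valid in any Hilbert space.

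In finite dimensions we find all systems of matrices that satisfy the condition. They are assembled from matrix blocks obeying Schur-type orthogonality relations and from one exceptional block, given by the octonions. On the exceptional block the conclusion holds although the frame operator does not commute with the $U_i$. The dual generator, the tight generator and the frame bounds are obtained in closed form. With two or more generators, commutation is shown to be necessary.

Finally, we determine all time-frequency sets on which every Weyl-Heisenberg frame has a canonical dual of Weyl-Heisenberg form. In $L^2(\R)$ and $L^2(\R^2)$ these sets are translates of lattices. In $L^2(\R^d)$, $d\ge3$, there is exactly one further family, consisting of certain unions of eight cosets of a lattice.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

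A frame represents a signal by a possibly redundant set of inner products, from which the signal is recovered with a dual frame. The frames used in practice are usually produced from one vector $\phi$ by a fixed system of operators, $\phi_i=U_i\phi$. Their usefulness depends on whether the dual frame can be produced in the same way, since then only one vector has to be computed and stored.

Eldar and B\"olcskei \cite{EB} proved that this is so for \emph{geometrically uniform (GU)} frames, in which the $U_i$ form a finite abelian group of unitary matrices. They showed that the canonical dual and canonical tight frames are GU, computed their generators by a Fourier transform, and treated \emph{compound} frames with several generators. The structural statement is known for countable unitary groups \cite{HL} and for group-like systems, that is, groups up to phase factors \cite{GH}. The latter include Weyl-Heisenberg (WH), or Gabor, systems on lattices \cite{Gr}. Representation-theoretic descriptions are available for finite and compact non-abelian groups \cite{VW,Iv} and for locally compact abelian groups \cite{BI}. These results are sufficient conditions, and they all rest on the fact that the frame operator commutes with each $U_i$. Without a group the conclusion can fail, as it does for wavelets \cite{DH}. For WH frames on quasicrystals, duality has been studied by other means \cite{Kr,Ma}.

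In this paper we determine exactly when the conclusion of the theorem of Eldar and B\"olcskei holds. We call a system \emph{stable} if it does. In Section~\ref{sec:criterion} we show that a system is stable if and only if its synthesis operators are closed under $\Phi\mapsto\Phi\Phi^*\Phi$. The dual frame and the tight frame lead to the same condition. If the condition fails, then the conclusion fails for a generic generator.

In Section~\ref{sec:finite} we classify the stable systems in finite dimensions, without assuming that the matrices are unitary, and extend the Fourier formulas of \cite{EB} to all of them. The examples of Section~\ref{sec:example} show that the class is larger than that of group-like systems, and even larger than the class to which the commutation argument applies. Section~\ref{sec:compound} shows that for compound frames commutation is necessary.

In Section~\ref{sec:wh} we classify the stable WH systems over $\R^d$ and over finite abelian groups. No periodicity or regularity of the time-frequency set is assumed. Besides lattices we find one family of \emph{octonionic sets}, which first occurs in $L^2(\R^3)$ and on $\Z_2^3$. Section~\ref{sec:pruning} extends the pruning theorem of \cite{EB} to stable systems.

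Our algebraic tools are classical. Spaces of square matrices closed under inversion were identified with Jordan algebras by Jensen \cite{Je}; see \cite{DV} for recent work and \cite{Te} for the Moore-Penrose inverse in Jordan pairs. The criterion of Section~\ref{sec:criterion} is a variant of this principle, and the spaces it produces are the $J^*$-algebras of Harris \cite{Ha}. Section~\ref{sec:finite} uses Peirce decomposition and coordinatization in the manner of \cite{JNW}. The octonions enter there as they do in Hurwitz's theorem \cite{Hu} and in Albert's work on right alternative algebras \cite{Al}. To our knowledge the converse results for frames, the two classifications, and the stability of the octonionic systems are new.

We begin by fixing notation in Section~\ref{sec:frames}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Frames}
\label{sec:frames}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

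Let $\HH\ne0$ be a complex Hilbert space, with $\inner{x}{y}=x^*y$. A \emph{system} is a finite or countable family $\{U_i\}$ of bounded operators on $\HH$ in which one member, $U_1$, is invertible. Let $\delta_i$ be the standard basis of $\ell^2$ over the index set. A vector $\phi$ is a \emph{Bessel generator} if there is a bounded operator $\Phi_\phi:\ell^2\to\HH$ with $\Phi_\phi\delta_i=U_i\phi$ for all $i$. We write
\[
\LL=\{\Phi_\phi:\ \phi\text{ is a Bessel generator}\}.
\]
This space is closed in the operator norm, because it is defined by the equations $\Phi\delta_i=U_iU_1^{-1}\Phi\delta_1$. We give the Bessel generators the norm $\|\Phi_\phi\|$.

The vectors $U_i\phi$ form a \emph{frame} when $\Phi=\Phi_\phi$ is surjective, which is an open condition in $\LL$. The \emph{frame operator} $S=S_\phi=\Phi\Phi^*$ is then invertible, and the \emph{frame bounds} are the extreme points of its spectrum. The columns of $S^{-1}\Phi$ form the \emph{canonical dual frame} and those of $S^{-1/2}\Phi$ form the \emph{canonical tight frame}. The frame is \emph{Parseval} if $S=I$.

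A system is \emph{stable} if it generates at least one frame and if, for every frame $\{U_i\phi\}$, there is a vector $\tilde\phi$ with
\[
S^{-1}U_i\phi=U_i\tilde\phi\qquad\text{for all }i.
\]
Equivalently, $S^{-1}\Phi\in\LL$ for every surjective $\Phi\in\LL$. Stability is not affected if the $U_i$ are multiplied by phase factors, or on the right by a common invertible operator.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stable Systems}
\label{sec:criterion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We state the criterion for an arbitrary space of operators, so that it will also apply to compound frames.

\begin{theorem}[Stability criterion]
\label{thm:criterion}
Let $\LL$ be a closed complex space of bounded operators from a Hilbert space $\KK$ to $\HH$, and suppose that it contains a surjective operator. Write $S=\Phi\Phi^*$. The following are equivalent:
\begin{enumerate}
\item $S^{-1}\Phi\in\LL$ for all $\Phi$ in some nonempty open set of surjective elements of $\LL$;
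\item $S^{-1/2}\Phi\in\LL$ for all $\Phi$ in some such open set;
\item $\Phi\Phi^*\Phi\in\LL$ for all $\Phi\in\LL$;
\item $\{a,b,c\}:=ab^*c+cb^*a\in\LL$ for all $a,b,c\in\LL$;
\item $f(S)\Phi\in\LL$ for all $\Phi\in\LL$ and all continuous $f$ on the spectrum of $S$.
\end{enumerate}
In finite dimensions, the open sets in 1 and 2 may be replaced by sets of positive Lebesgue measure.
\end{theorem}

\begin{proof}
We use the fact that a real-analytic operator-valued function on an interval takes all its values in $\LL$ if it does so on a subinterval. This is seen by passing to the quotient by $\LL$.

Assume 1, and let $\Phi$ be in the open set. For small $t>0$ the element $\Phi+tS^{-1}\Phi$ is in the open set too, and its canonical dual is $(S+t)^{-1}\Phi$. Thus $(S+t)^{-1}\Phi\in\LL$ for all $t>0$. The expansion $t^{-1}\Phi-t^{-2}S\Phi+\cdots$ at infinity gives $S\Phi\in\LL$.

Assume 2 instead, and put $e=S^{-1/2}\Phi\in\LL$. For real $t$, the operator $\Phi+ite=(S^{1/2}+it)e$ has frame operator $S+t^2$. Hence $(S+t^2)^{-1/2}(S^{1/2}+it)e\in\LL$, first for small $t$ and then for all real $t$. With $s=1/t>0$ this operator is $(I+s^2S)^{-1/2}(sS^{1/2}+i)e$. The coefficient of $s^3$ is $-\frac12S^{3/2}e=-\frac12S\Phi$, so again $S\Phi\in\LL$.

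In both cases $\Phi\Phi^*\Phi\in\LL$ on an open set. This map is a polynomial on each real line in $\LL$, so 3 follows.

Given 3, the coefficient of $\bar t$ in $(a+tb)(a+tb)^*(a+tb)$, $t\in\C$, shows that $ab^*a\in\LL$. Polarizing in $a$ gives 4. Given 4, the identity $\{\Phi,\Phi,S^k\Phi\}=2S^{k+1}\Phi$ and polynomial approximation give 5. Clearly 5 implies 1 and 2.

In finite dimensions the surjective elements of $\LL$ form the complement of a proper complex algebraic set, and hence a connected open set. On it $S^{-1}\Phi$ and $S^{-1/2}\Phi$ are real-analytic. If one of them vanishes modulo $\LL$ on a set of positive measure, it therefore vanishes identically modulo $\LL$.
\end{proof}

For a group-like system $S$ commutes with each $U_i$, so that $S\Phi_\phi=\Phi_{S\phi}$ and condition 3 holds. A stable system always has a Parseval generator, by condition 5. For a system that is not stable, the generators whose canonical dual or canonical tight frame keeps the structure form a nowhere dense set, which in finite dimensions has measure zero.

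%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dual and Canonical Tight Frames in Finite Dimensions}
\label{sec:finite}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $U_1,\ldots,U_n$ be $m\times m$ matrices, and let $\HH=\C^m$ and $\KK=\C^n$. Since $U_1$ is invertible, the vector $x=\delta_1$ has the property that
\begin{equation}
\label{eq:bij}
a\mapsto ax\quad\text{is a bijection from $\LL$ onto $\HH$.}
\end{equation}
We show that (\ref{eq:bij}) and the criterion together force a normal form.

\subsection{The normal form}

Let $\OO$ be $\C^8$ with the complex-bilinear extension of the octonion product and with orthonormal basis $e_0=1,e_1,\ldots,e_7$. A bar denotes coordinatewise complex conjugation. A \emph{block} is a pair of spaces $(\HH_h,\KK_h)$ of one of two kinds:
\begin{itemize}
\item a \emph{$q\times p$ matrix block}, $\HH_h=\C^{q\times p}$ and $\KK_h=\C^{q\times q}$, with the trace inner product;
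\item an \emph{octonion block}, $\HH_h=\KK_h=\OO$.
\end{itemize}
In both cases $a\in\HH_h$ defines the operator $R_a:\KK_h\to\HH_h$, $R_ay=ya$. For octonions, $R_a$ is real when $a$ is real, and multiplicativity of the norm gives \cite{Ba}
\begin{equation}
\label{eq:oct}
R_aR_b^T+R_bR_a^T=2(a^Tb)I,\qquad R_a^TR_a=(a^Ta)I.
\end{equation}
In particular $iR_{e_1},\ldots,iR_{e_7}$ are anticommuting Hermitian unitary matrices.

We say that $\LL$ \emph{has a normal form} if there are blocks, a unitary $W:\HH\to\bigoplus_h\HH_h$, and a map $Y:\KK\to\bigoplus_h\KK_h$ with $YY^*=I$, such that
\begin{equation}
\label{eq:normal}
W\LL=\Big\{\Big(\bigoplus_hR_{a_h}\Big)Y:\ a_h\in\HH_h\Big\}.
\end{equation}

Normal forms can be found one summand at a time. Suppose that an orthogonal projection $Z$ commutes with $\LL\LL^*$ and that $Z\LL\subset\LL$. Then $\LL=Z\LL\oplus(I-Z)\LL$, and each summand satisfies (\ref{eq:bij}) on its own range. Since $Za\,((I-Z)b)^*=0$ for $a,b\in\LL$, the adjoints of the two summands have orthogonal ranges in $\KK$. In (\ref{eq:normal}) the ranges of the adjoints span the range of $Y^*$. Hence normal forms of the two summands combine into one for $\LL$.

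\subsection{Necessity of the normal form}

We first treat the associative case.

\begin{prop}
\label{prop:assoc}
If $\LL$ satisfies (\ref{eq:bij}) and $\LL\LL^*\LL\subset\LL$, then $\LL$ has a normal form with matrix blocks only.
\end{prop}

\begin{proof}
The span $\AAA$ of $\LL\LL^*$ is a $*$-algebra with $\AAA\LL\subset\LL$. By (\ref{eq:bij}) it annihilates no nonzero vector, so it contains $I$. Splitting by its central projections, we may assume that $\AAA\cong\C^{p\times p}$, with matrix units $E_{jk}$.

For $u,v\in E_{11}\LL$ we have $uv^*\in\C E_{11}$. Thus $E_{11}\LL$ has a basis $u_1,\ldots,u_q$ with $u_ju_k^*=\delta_{jk}E_{11}$. The $pq$ operators $E_{l1}u_k$ form a basis of $\LL$. By (\ref{eq:bij}), $\dim E_{11}\HH=q$, and we identify this space with $\C^q$. Define
\[
W\xi=[E_{11}\xi,\ldots,E_{1p}\xi]\in\C^{q\times p},\qquad
Yy=[u_1y,\ldots,u_qy]\in\C^{q\times q}.
\]
Then $W$ is unitary, $YY^*=I$, and $W\sum_{k,l}a_{kl}E_{l1}u_k=R_aY$ for each $a\in\C^{q\times p}$.
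\end{proof}

For the general case we recall a standard fact about Clifford algebras. A $k$-tuple of anticommuting Hermitian unitary matrices is an orthogonal sum of irreducible tuples of size $2^{\lfloor k/2\rfloor}$. For odd $k$ there are exactly two irreducible tuples up to unitary equivalence, and they are negatives of each other.

\begin{prop}
\label{prop:jordan}
Suppose that $\LL$ satisfies (\ref{eq:bij}), contains a surjective operator, and satisfies the conditions of Theorem~\ref{thm:criterion}. Then $\LL$ has a normal form, and $p\le q$ in each matrix block.
\end{prop}

\begin{proof}
The inequality $p\le q$ follows from surjectivity once the normal form is known.

\emph{Step 1: a Jordan algebra.} By Theorem~\ref{thm:criterion} there is $e\in\LL$ with $ee^*=I$. Since $\{a,e,e\}=ae^*e+a$, we have
\[
\LL=\JJ e\oplus\MM,\qquad \JJ=\LL e^*,\quad \MM=\LL(I-e^*e).
\]
For $s,t\in\JJ$ and $u,v\in\MM$, using $ue^*=ve^*=0$,
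\[
\{se,e,te\}=(st+ts)e,\quad \{e,se,e\}=2s^*e,\quad \{se,e,u\}=su,\quad \{u,v,e\}=uv^*e.
\]
Thus $\JJ$ contains $I$ and is closed under adjoints and under $s\circ t=st+ts$. It is therefore closed under $2sts=s\circ(s\circ t)-s^2\circ t$. Moreover $\JJ\MM\subset\MM$ and $\MM\MM^*\subset\JJ$.

Write $I=P_1+\cdots+P_\ell$ with nonzero, mutually orthogonal projections $P_j\in\JJ$ and with $\ell$ maximal. Spectral projections of Hermitian elements of $\JJ$ lie in $\JJ$, so $P_j\JJ P_j=\C P_j$. Then $\JJ$ is the direct sum of the lines $\C P_j$ and the spaces
\[
\JJ_{jk}=\{P_jsP_k+P_ksP_j:\ s\in\JJ\}\subset\JJ,\qquad j<k.
\]
Let $s\in\JJ_{jk}$ be Hermitian and put $b=P_jsP_k$. Then $s^2=bb^*+b^*b$ is in $\JJ$, so $bb^*=\|b\|^2P_j$ and $b^*b=\|b\|^2P_k$. Thus $b$ is a multiple of a unitary map from $P_k\HH$ onto $P_j\HH$.

By taking Jordan products, it follows that the relation ``$j=k$ or $\JJ_{jk}\ne0$'' is transitive. The sum $Z$ of the $P_j$ in one equivalence class commutes with $\JJ$, and hence with $\LL\LL^*\subset\JJ\JJ+\JJ$. It also satisfies $Z\LL\subset\LL$. We may therefore assume that all $\JJ_{jk}$ are nonzero.

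\emph{Step 2: the associative case.} If $\JJ$ is closed under ordinary products, then $\LL\LL^*\subset\JJ$ and $\JJ\LL\subset\LL$, and Proposition~\ref{prop:assoc} applies.

This happens whenever $\MM\ne0$. Indeed, let $\AAA$ be the algebra generated by $\JJ$. The span of $\MM\MM^*$ is a nonzero two-sided ideal of $\AAA$ contained in $\JJ$. Its unit is a central projection of $\AAA$ lying in $\JJ$, and so it is a sum of some of the $P_j$. As all $\JJ_{jk}$ are nonzero, this unit is $I$. Hence $\AAA=\JJ$.

From now on we assume that $\MM=0$ and that $\JJ$ is not closed under products, so that $\ell\ge2$. With $\xi=ex$, (\ref{eq:bij}) says that
\begin{equation}
\label{eq:sep}
\dim\JJ=m,\qquad s\xi\ne0\quad\text{for all nonzero }s\in\JJ.
\end{equation}

\emph{Step 3: $\ell=2$.} Every Hermitian element of $\C(P_1-P_2)+\JJ_{12}$ has a scalar square. Thus $\JJ$ is spanned by $I$ and $m-1\ge2$ anticommuting Hermitian unitary matrices. It follows that $2^{\lfloor(m-1)/2\rfloor}$ divides $m$, so $m=4$ or $m=8$.

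If $m=8$, the seven matrices are unitarily equivalent to $\pm(iR_{e_1},\ldots,iR_{e_7})$. Then $W\JJ W^*=\{R_a:a\in\OO\}$ for some unitary $W$. This is an octonion block, with $Y=We$.

If $m=4$, the two irreducible summands are inequivalent, since otherwise $\JJ$ would be closed under products. They may be taken to be the Pauli matrices and their negatives, so that
\[
\JJ=\{A\oplus\operatorname{adj}A:\ A\in\C^{2\times2}\},
\]
where $\operatorname{adj}$ is the adjugate. Write $\xi=\xi_+\oplus\xi_-$. Choose $A$ of rank one with $A\xi_+=0$ and with $\xi_-$ in its range. Since $(\operatorname{adj}A)A=0$, the element $A\oplus\operatorname{adj}A$ annihilates $\xi$, contrary to (\ref{eq:sep}).

\emph{Step 4: $\ell\ge3$ is impossible.} Use Hermitian elements of the $\JJ_{1j}$ to identify each $P_j\HH$ unitarily with $\HH_1=P_1\HH$. Operators become $\ell\times\ell$ block matrices, and we write $dE_{jk}$ for the matrix with the single block $d$ in position $(j,k)$. Then $\JJ$ contains $E_{jj}$ and $E_{1j}+E_{j1}$. Taking Jordan products, it contains all $E_{jk}+E_{kj}$. It therefore contains the permutation matrices of transpositions and is invariant under conjugation by all permutation matrices.

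If $dE_{12}+d'E_{21}\in\JJ$, then its Jordan product with $E_{12}+E_{21}$ shows that $d+d'$ is scalar. Suppose that $d=0$ and $d'\ne0$ for some such element. Then $E_{21}\in\JJ$, and so all $E_{jk}\in\JJ$. Jordan products with the $E_{jk}$ show that every block of every element of $\JJ$ is scalar. Thus $\JJ=\C^{\ell\times\ell}\otimes I$, which we have excluded.

Consequently $d'=\tilde d$ is a linear function of $d$, and there is a space $\DD\ni I$ of operators on $\HH_1$ such that, for every ordered pair $j\ne k$,
\[
\JJ_{jk}=\{dE_{jk}+\tilde dE_{kj}:\ d\in\DD\}.
\]
The space $\DD$ is closed under adjoints. It is closed under products because
\[
(d_1E_{12}+\tilde d_1E_{21})\circ(d_2E_{23}+\tilde d_2E_{32})=d_1d_2E_{13}+\tilde d_2\tilde d_1E_{31},
\]
and this also shows that $d\mapsto\tilde d$ reverses products. Squaring an element of $\JJ_{12}$ shows that $d\tilde d$ is scalar. As $d+\tilde d$ is scalar too, every element of $\DD$ satisfies a monic quadratic equation. The $*$-algebra $\DD$ is therefore isomorphic to $\C$, $\C\oplus\C$ or $\C^{2\times2}$. Counting dimensions in (\ref{eq:sep}) gives
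\[
\dim\HH_1=1+\tfrac12(\ell-1)\dim\DD.
\]
Write $\xi=(\xi_1,\ldots,\xi_\ell)$ with $\xi_j\in\HH_1$.

If $\DD\cong\C^{2\times2}$, then $\dim\HH_1=2\ell-1$ is odd. This is impossible for a unital module over $\C^{2\times2}$.

If $\DD=\C$, then $\JJ$ consists of the symmetric matrices with scalar blocks, and $\dim\HH_1<\ell$. Choose $w\ne0$ with $\sum_jw_j\xi_j=0$. Then $ww^T\otimes I$ contradicts (\ref{eq:sep}).

If $\DD\cong\C\oplus\C$, let $f,f'$ be its two minimal projections. Since $\tilde f$ is idempotent and $f+\tilde f$ is scalar, $\tilde f=f'$. Hence
\[
\JJ=\{A\otimes f+A^T\otimes f':\ A\in\C^{\ell\times\ell}\}.
\]
Here $\dim\HH_1=\ell$, so $f$ and $f'$ have rank less than $\ell$. Choose nonzero $w,w'$ with $\sum_jw_jf\xi_j=\sum_jw'_jf'\xi_j=0$. The element with $A=w'w^T$ annihilates $\xi$, again contradicting (\ref{eq:sep}).
\end{proof}

\subsection{Constructing the dual and canonical tight frames}

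Conversely, suppose that (\ref{eq:normal}) holds. Then $W\Phi_\phi=(\bigoplus R_{a_h})Y$, where $(a_h)=T\phi$ for a linear bijection $T$. The frame operator is given by $WSW^*=\bigoplus R_{a_h}R_{a_h}^*$, so we can work block by block.

On a matrix block, $R_aR_a^*$ is right multiplication by $a^*a$. It is invertible if and only if $a$ has rank $p$, and then
\[
(R_aR_a^*)^{-\alpha}R_a=R_{a(a^*a)^{-\alpha}}.
\]

On an octonion block write a nonzero $a$ as
\begin{equation}
\label{eq:uv}
a=e^{i\theta}(u+iv),\qquad u,v\in\R^8,\quad u\perp v,\quad \|u\|\ge\|v\|.
\end{equation}
This is achieved by choosing $\theta$ so that $e^{-2i\theta}a^Ta\ge0$. By (\ref{eq:oct}), the matrix $R_vR_u^T$ is real and antisymmetric, and $iR_vR_u^T$ has eigenvalues $\pm\|u\|\|v\|$. Hence
\[
R_a=\Big(\|u\|I+\frac{iR_vR_u^T}{\|u\|}\Big)R_{e^{i\theta}u/\|u\|}
\]
is a polar decomposition, with singular values $\|u\|\pm\|v\|$. The operator $R_a$ is invertible if and only if $a^Ta\ne0$. In that case (\ref{eq:oct}) gives $(R_aR_a^*)^{-1}R_a=(R_a^*)^{-1}=R_{\bar a}/\overline{a^Ta}$.

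Putting $y_i=Y\delta_i$, we have proved the following theorem.

\begin{theorem}[Stable systems in finite dimensions]
\label{thm:finite}
Let $U_1,\ldots,U_n$ be complex $m\times m$ matrices with $U_1$ invertible. The system is stable if and only if there are
\begin{itemize}
\item blocks $(\HH_h,\KK_h)$, each an octonion block or a $q_h\times p_h$ matrix block with $p_h\le q_h$,
\item a unitary $W$ and a linear bijection $T$, both from $\C^m$ onto $\bigoplus_h\HH_h$,
\item vectors $y_i=(y_{ih})_h\in\bigoplus_h\KK_h$ with $\sum_{i=1}^ny_iy_i^*=I$ as an operator on $\bigoplus_h\KK_h$,
\end{itemize}
such that for all $i$ and $\phi$,
\[
WU_i\phi=(y_{ih}a_h)_h,\qquad\text{where }(a_h)_h=T\phi.
\]
In this case $\{U_i\phi\}$ is a frame if and only if $a_h$ has rank $p_h$ in each matrix block and $a_h^Ta_h\ne0$ in each octonion block. For such a frame, with the notation of (\ref{eq:uv}),
\begin{enumerate}
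\item the canonical dual frame is $\{U_i\tilde\phi\}$, where $T\tilde\phi$ has components $a_h(a_h^*a_h)^{-1}$ in matrix blocks and $\bar a_h/\overline{a_h^Ta_h}$ in octonion blocks;
\item the canonical tight frame is $\{U_i\mu\}$, where $T\mu$ has components $a_h(a_h^*a_h)^{-1/2}$ in matrix blocks and $e^{i\theta_h}u_h/\|u_h\|$ in octonion blocks;
\item the frame bounds are the smallest and the largest among the eigenvalues of the matrices $a_h^*a_h$ and the numbers $(\|u_h\|\pm\|v_h\|)^2$.
\end{enumerate}
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Examples Of Stable Systems}
\label{sec:example}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

For a GU frame all blocks are $1\times1$. We have $y_{ih}=\chi_h(U_i)/\sqrt n$ for distinct characters $\chi_h$, so $Y$ consists of rows of the Fourier matrix. The numbers $|a_h|$ are the singular values of $\Phi$, and Theorem~\ref{thm:finite} gives the formulas of \cite[Theorem 2]{EB}. For a non-abelian group the $y_{ih}$ are normalized irreducible representations, and $\sum_iy_iy_i^*=I$ is Schur orthogonality.

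These orthogonality relations can hold without a group. For $|t|=1$, let $U_i$ be the diagonal matrix whose diagonal is the $i$th row of
\[
\begin{bmatrix}1&1&1&1\\1&1&-1&-1\\1&-1&t&-t\\1&-1&-t&t\end{bmatrix}.
\]
The columns are orthogonal, so the system is stable. If $t$ is not a root of unity, then no positive power of $U_3$ is scalar, and the system is not group-like.

Finally, let the system consist of the eight real orthogonal matrices of left multiplication by $e_0,\ldots,e_7$ on $\OO$. Then $\Phi_\phi=R_\phi$. The vectors $e_j\phi$ form a basis whenever $\phi^T\phi\ne0$, and the dual basis is generated by $\bar\phi/\overline{\phi^T\phi}$. For $\phi=2+ie_1$ we obtain
\[
S=5I+4iR_{e_1},\qquad \tilde\phi=\tfrac13(2-ie_1),\qquad \mu=1,
\]
with frame bounds $1$ and $9$. The eight matrices act irreducibly and $S$ is not scalar, so $S$ does not commute with all of them.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
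\section{Compound Frames}
\label{sec:compound}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now consider frames $\{U_i\phi_k,\ 1\le k\le r\}$ with $r\ge2$ generators. The octonion block does not survive the addition of a second generator.

\begin{theorem}[Compound frames]
\label{thm:compound}
Let $U_1=I$, let $r\ge2$, and suppose that some $r$ vectors generate a frame. The following are equivalent:
\begin{enumerate}
\item the canonical dual of every frame $\{U_i\phi_k\}$ with $r$ generators has the form $\{U_i\tilde\phi_k\}$;
\item the corresponding statement holds for the canonical tight frame;
\item $S_\psi U_i\phi=U_iS_\psi\phi$ for all $i$ and all Bessel generators $\phi,\psi$.
\end{enumerate}
In finite dimensions they hold if and only if the system has the form given in Theorem~\ref{thm:finite} with matrix blocks only, the restriction $p_h\le q_h$ being replaced by $p_h\le rq_h$.
\end{theorem}

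\begin{proof}
Apply Theorem~\ref{thm:criterion} to the space of block rows $[a_1,\ldots,a_r]$ with $a_k\in\LL$. Both 1 and 2 are equivalent to the condition that $(\sum_ka_ka_k^*)a_j\in\LL$ for all $a_1,\ldots,a_r\in\LL$ and all $j$. Comparing the rows $[a,0,\ldots,0]$ and $[a,c,0,\ldots,0]$, we see that this holds if and only if $cc^*a\in\LL$ for all $a,c\in\LL$. That is condition 3.

By polarization it is also equivalent to $\LL\LL^*\LL\subset\LL$. In finite dimensions Proposition~\ref{prop:assoc} then gives the normal form. Conversely, matrix blocks satisfy $R_aR_b^*R_c=R_{cb^*a}$. On a matrix block the frame operator is right multiplication by a sum of $r$ matrices of the form $a^*a$, and such a sum can be invertible precisely when $p\le rq$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Weyl-Heisenberg Frames}
\label{sec:wh}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $G=\R^d\times G_0$, where $d\ge0$ and $G_0$ is a finite abelian group with counting measure. Let $E=G\times\hat G$, with the product of the Haar measure on $G$ and its dual measure. For $z=(x,\xi)\in E$, the time-frequency shift on $L^2(G)$ is $\pi(z)f(t)=\xi(t)f(t-x)$. Then $\pi(z)\pi(w)$ equals $\pi(z+w)$ up to a phase factor, and
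\[
\pi(z)\pi(w)=\beta(z,w)\pi(w)\pi(z),\qquad \beta((x,\xi),(x',\xi'))=\xi(x')\overline{\xi'(x)}.
\]
A countable set $\Lambda\subset E$ is called stable if the system $\{\pi(\lambda),\lambda\in\Lambda\}$ is stable. This property is invariant under translation, so we assume that $0\in\Lambda$.

We use the following standard facts \cite{Gr,FL}. The symplectic Fourier transform $\hat F(z)=\int_E\beta(z,w)F(w)\,dw$ is an involution. For $f,g,k,l\in L^2(G)$, the function
\begin{equation}
\label{eq:F}
F(w)=\inner{l}{\pi(w)k}\inner{\pi(w)g}{f}
\quad\text{is integrable, and}\quad
\hat F(z)=\inner{l}{\pi(z)f}\inner{\pi(z)g}{k}.
\end{equation}
A \emph{lattice} is a discrete cocompact subgroup of $E$. If $Z$ is a lattice of covolume $N$, then
\[
Z^\circ=\{z:\beta(z,w)=1\text{ for all }w\in Z\}
\]
is a lattice of covolume $1/N$, and $Z^{\circ\circ}=Z$. Poisson's formula reads
\begin{equation}
\label{eq:poisson}
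\sum_{\nu\in Z}F(w+\nu)=\frac1N\sum_{z\in Z^\circ}\hat F(z)\beta(w,z).
\end{equation}
It holds pointwise when $F$ is integrable, the left side is continuous and the right side converges absolutely. If $Z\subset Z^\circ$, then $Z^\circ/Z$ has order $N^2$ and $\beta$ is nondegenerate on it.

We call $\Lambda$ an \emph{octonionic set} if
\[
\Lambda=\bigcup_{j=0}^7(\lambda_j+Z),
\]
where $Z\subset Z^\circ$ is a lattice of covolume $8$, $\lambda_0=0$, and $\lambda_1,\ldots,\lambda_7\in Z^\circ$ satisfy $\beta(\lambda_j,\lambda_k)=-1$ for $1\le j<k\le7$. The seven anticommuting shifts play the part of the imaginary octonion units.

\subsection{A difference equation for stable sets}

If $\Lambda$ has a Bessel generator $g\ne0$, then the number of its points in a translate of a fixed compact set is uniformly bounded. This is because $|\inner{\pi(w)g}{\pi(\nu)g}|\ge\|g\|^2/2$ for $\nu-w$ near $0$. By Schur's test, every Schwartz function is then a Bessel generator.

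\begin{prop}
\label{prop:star}
Let $\Lambda$ be stable. There is a positive linear functional $M$ on the bounded functions on $\Lambda$ such that, with $c(z)=M(\beta(\cdot,z))$,
\begin{equation}
\label{eq:star}
\one_\Lambda(z+\lambda)+\beta(z,\lambda)c(z)\quad\text{is independent of }\lambda\in\Lambda,\text{ for each }z\in E.
\end{equation}
If $M\ne0$, then the projection of $\Lambda$ to $\R^{2d}$ spans $\R^{2d}$. If $\Lambda$ contains a coset of a lattice of covolume $N$, then $M$ takes the value $1/N$ on the indicator of that coset.
\end{prop}

\begin{proof}
Let $f,g,k,l$ be Schwartz functions, and let $F$ be as in (\ref{eq:F}). For $\lambda\in\Lambda$,
\begin{equation}
\label{eq:column}
\inner{\pi(\lambda)l}{\Phi_k\Phi_g^*\pi(\lambda)f}=\sum_{\nu\in\Lambda}F(\nu-\lambda).
\end{equation}
Exchanging $f$ and $k$ replaces $F$ by $\hat F$. Since $\{\Phi_k,\Phi_g,\Phi_f\}\in\LL$ by Theorem~\ref{thm:criterion},
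\begin{equation}
\label{eq:FF}
\sum_{\nu\in\Lambda}(F+\hat F)(\nu-\lambda)\quad\text{is independent of }\lambda\in\Lambda.
\end{equation}
For each $\lambda$ this sum is a tempered distribution in $F$. The functions $\inner{l}{\pi(\cdot)k}$ span a dense subspace of the Schwartz space of $E$, since they are obtained from the tensors $\bar l\otimes k$ by a change of variables and a partial Fourier transform. The same is true of their conjugates. By continuity of multiplication, (\ref{eq:FF}) holds for every product of two Schwartz functions, and so for every $F\in C_c^\infty(E)$.

Choose $\eta\in C_c^\infty(\R^{2d})$ with $\eta(0)=1$ and $\hat\eta\ge0$, for example a normalized autocorrelation. Write $w=(w',w'')$ with $w'\in\R^{2d}$ and $w''\in G_0\times\hat G_0$. Put
\[
\eta_\epsilon(w)=\eta(w'/\epsilon)\,\one_{\{0\}}(w''),\qquad
\rho_\epsilon(w)=\hat\eta_\epsilon(w)=|G_0|^{-1}\epsilon^{2d}\hat\eta(\epsilon w')\ge0.
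\]
The counting bound on $\Lambda$ and the rapid decay of $\hat\eta$ and its gradient give, for fixed $\lambda$,
\[
\sum_{\nu\in\Lambda}\rho_\epsilon(\nu)=O(1),\qquad
\sum_{\nu\in\Lambda}|\rho_\epsilon(\nu-\lambda)-\rho_\epsilon(\nu)|=O(\epsilon).
\]
Define $M(u)$ as the limit of $\sum_{\nu\in\Lambda}u(\nu)\rho_{1/j}(\nu)$ along a fixed free ultrafilter on the positive integers $j$. Apply (\ref{eq:FF}) to $F(w)=\eta_\epsilon(w-z)$, for which $\hat F(w)=\beta(w,z)\rho_\epsilon(w)$. The contribution of $F$ tends to $\one_\Lambda(z+\lambda)$ and that of $\hat F$ tends to $\beta(z,\lambda)c(z)$. This proves (\ref{eq:star}).

If the projection of $\Lambda$ lies in a proper subspace, then $\sum_\nu\rho_\epsilon(\nu)=O(\epsilon)$, so $M=0$. The last assertion follows from (\ref{eq:poisson}) applied to $\rho_\epsilon$, where only the term $z=0$ remains for small $\epsilon$.
\end{proof}

\subsection{Solving the difference equation}

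\begin{prop}
\label{prop:solve}
A stable set containing $0$ is a lattice or an octonionic set.
\end{prop}

\begin{proof}
Let $Z=\{z:\Lambda+z=\Lambda\}$. This is a discrete subgroup contained in $\Lambda$.

Suppose first that $\Lambda=Z$, and let $g$ generate a frame. For $f\ne0$ the function $w\mapsto\sum_{\nu\in Z}|\inner{\pi(w+\nu)g}{f}|^2$ is bounded below by a positive constant and is integrable over $E/Z$. Thus $E/Z$ has finite measure, and $\Lambda$ is a lattice.

From now on let $\Lambda\ne Z$, and put $\Delta=(\Lambda-\Lambda)\setminus Z\supset\Lambda\setminus Z$.

\emph{Step 1: the values of $c$.} Call $z$ \emph{inert} if $c(z)=0$ or if $\beta(z,\cdot)=1$ on $\Lambda$. By (\ref{eq:star}), $z$ is inert if and only if $\one_\Lambda(z+\lambda)$ is constant for $\lambda\in\Lambda$. Also $-z$ is inert whenever $z$ is, because $c(-z)=\overline{c(z)}$. An inert $z\in\Lambda-\Lambda$ thus satisfies $\Lambda\pm z\subset\Lambda$ and lies in $Z$. It follows that the elements that are not inert are exactly those of $\Delta$.

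Fix $z\in\Delta$ and let $A_z=\{\lambda\in\Lambda:z+\lambda\in\Lambda\}$, a nonempty proper subset of $\Lambda$. By (\ref{eq:star}), $\beta(z,\cdot)$ takes one value $\omega$ on $A_z$ and another value $\omega'$ on $\Lambda\setminus A_z$, and $(\omega'-\omega)c(z)=1$. Let $\alpha$ and $\alpha'$ be the values of $M$ on the indicators of these two sets, and let $\tau=\omega'\bar\omega\ne1$. Since $c(z)=\alpha\bar\omega+\alpha'\bar\omega'$,
\[
1=\alpha\tau-\alpha'\bar\tau+\alpha'-\alpha.
\]
We have $\alpha+\alpha'=M(1)>0$, because $c(z)\ne0$. Taking imaginary parts gives $\tau=-1$, and then $\alpha'-\alpha=\frac12$. As $\beta(z,0)=1$, we obtain for every $z\in\Delta$
\begin{equation}
\label{eq:values}
\beta(z,\Lambda)=\{1,-1\},\qquad M(\one_{A_z})=\frac{M(1)}2-\frac14,\qquad
c(z)=\begin{cases}-\frac12,&z\in\Lambda,\\ \ \ \frac12,&z\notin\Lambda.\end{cases}
\end{equation}
For $z\in\Lambda\setminus Z$ we have $0\in A_z$, and so
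\begin{equation}
\label{eq:Az}
A_z=\{\lambda\in\Lambda:\beta(z,\lambda)=1\}.
\end{equation}

\emph{Step 2: periodicity.} Let $z\in\Lambda\setminus Z$. Then $Z\subset A_z$, so $\beta(z,\cdot)=1$ on $Z$. Each element of $Z$ is a difference of two elements of $\Lambda\setminus Z$, so $\beta=1$ on all of $\Lambda\times Z$.

Since $\beta(z,z)=1$, (\ref{eq:Az}) gives $2z\in\Lambda$. By (\ref{eq:values}), $2z$ is inert, and therefore $2z\in Z$. Thus $2\Lambda\subset Z$. Because $M\ne0$, the projection of $Z$ spans $\R^{2d}$, and $Z$ is a lattice. Let $N$ be its covolume. We have $Z\subset\Lambda\subset Z^\circ$.

Suppose that $\beta(u,\cdot)=1$ on $\Lambda$. Then $z+u$ is not inert and $c(z+u)=c(z)=-\frac12$, so $z+u\in\Lambda$ by (\ref{eq:values}). Hence $u$ is an inert element of $\Lambda-\Lambda$, and $u\in Z$. Consequently $\Sigma=\Lambda/Z$ generates $V=Z^\circ/Z$, and $V$ is a vector space over $\F_2$ with $N^2$ elements.

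\emph{Step 3: counting.} Let $s=|\Sigma|$. By Proposition~\ref{prop:star}, $M(1)=s/N$ and
\begin{equation}
\label{eq:c}
c(z)=\frac1N\sum_{\lambda\in\Sigma}\beta(\lambda,z),\qquad z\in V.
\end{equation}
By (\ref{eq:values}), each element of $\Delta/Z$ is a difference of two elements of $\Sigma$ in exactly
\[
k=|A_z/Z|=\frac s2-\frac N4>0
\]
ways. Hence $|\Delta/Z|=s(s-1)/k$. On $V$, the function $c$ equals $s/N$ at $0$, has modulus $\frac12$ on $\Delta/Z$, and vanishes elsewhere. Parseval's identity on $V$ gives
\[
\frac{s^2}{N^2}+\frac{s(s-1)}{2s-N}=s,\qquad\text{that is,}\qquad (s-N)\big(2s-N(N-1)\big)=0.
\]

\emph{Step 4: $s=N(N-1)/2$ is impossible.} In this case $k=N(N-2)/4$, so $N>2$ and $|\Delta/Z|=N^2-1$. Thus $c$ has no zero on $Z^\circ$.

Let $g$ be a Parseval generator, which exists by Theorem~\ref{thm:criterion}, and put $F(w)=|\inner{\pi(w)g}{f}|^2$. Then $\sum_{\nu\in\Lambda}F(w+\nu)=\|f\|^2$ for all $w$. As in the proof of the Wexler-Raz relations \cite{Gr}, multiply by $\beta(z,w)$ with $z\in Z^\circ\setminus\{0\}$ and integrate over $E/Z$. By (\ref{eq:F}) and (\ref{eq:c}),
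\[
0=Nc(z)\hat F(z)=Nc(z)\inner{f}{\pi(z)f}\inner{\pi(z)g}{g}.
\]
Since $f$ is arbitrary, the vectors $\pi(z)g$, $z\in Z^\circ$, are orthogonal. Bessel's inequality gives $\sum_{z\in Z^\circ}F(w+z)\le\|f\|^2\|g\|^2$. Integrating over $E/Z^\circ$ yields
\[
\|f\|^2\|g\|^2=\hat F(0)\le\|f\|^2\|g\|^2/N,
\]
a contradiction.

\emph{Step 5: $s=N$.} Now $s=4k$. Suppose that $z,w\in\Sigma$ are distinct and nonzero, with $\beta(z,w)=1$. By (\ref{eq:Az}), $z+w$ is also a nonzero element of $\Sigma$. For every $\lambda\in\Sigma$ the three signs $\beta(z,\lambda)$, $\beta(w,\lambda)$, $\beta(z+w,\lambda)$ have product $1$, so at least one of them is $1$. Thus $A_z$, $A_w$ and $A_{z+w}$ cover $\Lambda$, and $s\le3k$, which is false.

Therefore $\beta(z,w)=-1$ for all distinct nonzero $z,w\in\Sigma$. Then $A_z/Z=\{0,z\}$, so $k=2$ and $s=N=8$. The set $\Lambda$ is octonionic.
\end{proof}

\subsection{Octonionic sets}

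\begin{prop}
\label{prop:octstable}
An octonionic set is not a lattice. It is stable provided that it generates a frame.
\end{prop}

\begin{proof}
The group $V=Z^\circ/Z$ has $64$ elements. The $6\times6$ matrix with zeros on the diagonal and ones elsewhere is invertible modulo $2$. Hence $\beta$ distinguishes the $64$ subset sums of $\lambda_1,\ldots,\lambda_6$, and these exhaust $V$. The elements $2\lambda_j$ and $\lambda_1+\cdots+\lambda_7$ pair trivially with $\lambda_1,\ldots,\lambda_6$, so they vanish in $V$. Each $z\in V$ is therefore uniquely of the form $\sum_{j\in J}\lambda_j$ with $J\subset\{1,\ldots,7\}$ and $t=|J|\le3$. In particular $\lambda_1+\lambda_2\notin\Lambda$.

Define $c$ by (\ref{eq:c}). For $j\ge1$, $\beta(z,\lambda_j)$ equals $(-1)^{t-1}$ if $j\in J$ and $(-1)^t$ otherwise. Thus $c(z)=(1+(-1)^t(7-2t))/8$, and we obtain the following table.
\[
\begin{array}{c|c|c|c}
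t&c(z)&j\text{ with }z+\lambda_j\in\Lambda&\one_\Lambda(z+\lambda_j)+\beta(z,\lambda_j)c(z),\ 0\le j\le7\\ \hline
0&1&\text{all}&2\\
1&-1/2&J\cup\{0\}&1/2\\
2&1/2&J&1/2\\
3&0&\text{none}&0
\end{array}
\]
So (\ref{eq:star}) holds for all $z\in Z^\circ$.

Let $g$ be any Bessel generator, let $l\in L^2(G)$, and put $F(w)=\inner{l}{\pi(w)g}\inner{\pi(w)g}{g}$. By (\ref{eq:F}), $\hat F=F$. The vector $g$ is a Bessel generator for $Z$, and so also for $Z^\circ$, which is a finite union of cosets of $Z$. Hence $F$ is summable over $Z^\circ$. If $S_Z$ denotes the frame operator of $g$ over $Z$, then
\[
\sum_{\nu\in Z}F(w+\nu)=\inner{\pi(w)^*l}{S_Z\pi(w)^*g},
\]
which is continuous in $w$. Thus (\ref{eq:poisson}) holds pointwise. For $\lambda\in\Lambda$ we evaluate the sum in (\ref{eq:column}) once directly and once by (\ref{eq:poisson}), and add the results:
\[
2\inner{\pi(\lambda)l}{S_g\pi(\lambda)g}
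=\sum_{z\in Z^\circ}F(z)\big(\one_\Lambda(z+\lambda)+\beta(z,\lambda)c(z)\big).
\]
The right side does not depend on $\lambda$. Therefore $S_g\pi(\lambda)g=\pi(\lambda)S_gg$ for all $\lambda\in\Lambda$, which is condition 3 of Theorem~\ref{thm:criterion}.
\end{proof}

It remains to decide when octonionic sets exist. Let $r_2=\dim_{\F_2}G_0/2G_0$. Any lattice $Z^\circ$ is isomorphic to the product of $\Z^{2d}$ and a subgroup of $G_0\times\hat G_0$, so $\dim Z^\circ/2Z^\circ\le2d+2r_2$. For an octonionic set this space has $V\cong\F_2^6$ as a quotient, and hence $d+r_2\ge3$.

For the converse we use the cubic sign rule for octonion multiplication \cite{AM}. Define $\vartheta:\F_2^3\to\F_2^3$ by
\[
\vartheta(a)=(a_2a_3,\ a_1+a_1a_3,\ a_1+a_2+a_1a_2).
\]
Let $\delta(a)=\prod_j(1+a_j)$ be the indicator of $0$. Expanding both sides shows that, over $\F_2$,
\[
\vartheta(a)\cdot b+\vartheta(b)\cdot a=1+\delta(a)+\delta(b)+\delta(a+b).
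\]
This equals $1$ exactly when $a$ and $b$ are distinct and nonzero.

If $d+r_2\ge3$, there is a surjective homomorphism $\kappa$ from $\Omega=\Z^d\times G_0$ onto $\F_2^3$. Put
\[
\Lambda=\{(x,\xi):\ x\in\Omega,\ \ \xi(y)=(-1)^{\vartheta(\kappa x)\cdot\kappa y}\text{ for all }y\in\Omega\}.
\]
This is a union of eight cosets of $Z=\ker\kappa\times\Omega^\perp$, which has covolume $8$. By the last identity it is octonionic. Let $g$ be the indicator of $[0,1)^d\times\{0\}$. Its translates by $\Omega$ tile $G$, and for each $x$ the frequencies $\xi$ run through a coset of $\Omega^\perp$. Hence $g$ generates an orthonormal basis, and every Bessel generator close to $g$ generates a frame. In $L^2(\R^3)$ the set is
\begin{equation}
\label{eq:R3}
\Lambda=\big\{\big(x,\ l+\tfrac12\vartheta(x\bmod2)\big):\ x,l\in\Z^3\big\}.
\end{equation}

Lattices that generate frames are stable by the usual commutation argument, which also covers compound frames. Conversely, suppose that $\Lambda\ni0$ satisfies condition 3 of Theorem~\ref{thm:compound}. By polarization, (\ref{eq:column}) itself is then independent of $\lambda$. The density argument in Proposition~\ref{prop:star} gives $\Lambda-\lambda=\Lambda$ for all $\lambda\in\Lambda$, so $\Lambda$ is a subgroup. If finitely many vectors generate a frame over it, then it is a lattice, as at the start of the proof of Proposition~\ref{prop:solve}.

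We collect these results in the following theorem.

\begin{theorem}[Stable WH systems]
\label{thm:wh}
Let $G=\R^d\times G_0$, and let $\Lambda\subset G\times\hat G$ be a set for which $\{\pi(\lambda)g,\lambda\in\Lambda\}$ is a frame for at least one $g\in L^2(G)$. The following are equivalent:
\begin{enumerate}
\item the canonical dual of every frame $\{\pi(\lambda)g\}$ has the form $\{\pi(\lambda)\tilde g\}$;
\item the canonical tight frame of every frame $\{\pi(\lambda)g\}$ has the form $\{\pi(\lambda)\mu\}$;
\item $\Lambda$ is a translate of a lattice or of an octonionic set.
\end{enumerate}
Octonionic sets that generate frames exist if and only if $d+\dim_{\F_2}G_0/2G_0\ge3$. In particular, only translates of lattices are stable for $G=\R$, for $G=\R^2$, and for cyclic $G$. For compound frames with $r\ge2$ generators, the analogues of 1 and 2 hold if and only if $\Lambda$ is a translate of a lattice.
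\end{theorem}

Theorem~\ref{thm:wh} concerns all generators at once. An unstable set may still have special generators with a structured dual, such as generators of tight frames. By Theorem~\ref{thm:criterion} these form a nowhere dense set.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Pruning Stable Frames}
\label{sec:pruning}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In \cite[Theorem 4]{EB} it is shown that deleting one vector from a GU frame has the same effect on the spectrum whichever vector is deleted. This too requires only stability.

\begin{cor}[Pruned stable frames]
Let $U_1,\ldots,U_n$ be a stable system of unitary matrices, and let $\phi_j=U_j\phi$. Then the eigenvalues of $S-\phi_j\phi_j^*$ do not depend on $j$.
\end{cor}

\begin{proof}
Let $t>\|S\|$. By Theorem~\ref{thm:criterion} there is a vector $\psi$ with $(tI-S)^{-1}\phi_j=U_j\psi$ for all $j$. Hence
\[
\det(tI-S+\phi_j\phi_j^*)=\det(tI-S)\big(1+\inner{U_j\phi}{U_j\psi}\big)=\det(tI-S)\big(1+\inner{\phi}{\psi}\big).
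\]
The characteristic polynomials thus agree for all large $t$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We have determined when the canonical dual and canonical tight frames of $\{U_i\phi\}$ keep the form of the original frame. In finite dimensions the group in the theory of GU frames can be replaced by orthogonality relations, and the only further possibility comes from the octonions. For WH frames the lattice assumption is necessary in one and two dimensions. From dimension three on, octonionic sets such as (\ref{eq:R3}) are the only exceptions.

The criterion of Theorem~\ref{thm:criterion} holds in every Hilbert space, but in infinite dimensions we have an explicit classification only for WH systems. A normal form for general stable systems in infinite dimensions is left open.

\end{document}
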